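\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reducemax}{\texttt{Reduce-Max}\xspace}

\title{Keep an Eye on the Slowest Bamboo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Your robotic gardener looks after $n$ bamboos, whose fixed daily growth rates
add up to $1$, and it knows a single rule: every evening, cut down the tallest
one. How high can the garden get?

The rule is called \reducemax. Bil\`o et al.\ [FUN 2020] proved that it keeps
every bamboo at height at most $9$, and Kuszmaul [SPAA 2022] lowered the bound
to $4$ by means of a potential function. We give a three-paragraph proof of the
bound of $4$ that needs neither a potential function nor a classification of the
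growth rates. The idea is to fix a day and, going back in time, to watch the
slowest bamboo that is cut between the current day and the fixed one. A second
short argument from the same starting point improves the bound to $e<2.72$.
\end{abstract}

\section{Introduction}

You are leaving for a long holiday, and the taxi is already at the door when you
remember the bamboo garden. There is just enough time to give your robotic panda
one instruction: ``Every evening, cut the tallest one.'' The literature assures
you that the garden will stay under control. You would travel more happily,
though, with a proof that you can check before reaching the airport.

The setting is that of the \emph{Bamboo Garden Trimming (BGT) problem} of
G\k{a}sieniec et al.~\cite{GKLLMR}. There are $n$ bamboos $b_1,\dots,b_n$, all of
height $0$ on day $0$. During each of the days $1,2,\dots$, bamboo $b_i$ grows by
$h_i$, where
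\[
  h_1\ge h_2\ge\dots\ge h_n>0 \qquad\text{and}\qquad h_1+\dots+h_n=1 .
\]
When the day ends, the gardener may cut one bamboo back to height $0$. The
\emph{makespan} of a schedule is the supremum of all the heights that occur. It
is never less than $1$: if every cut removed at most $c<1$ units, the total
height would gain at least $1-c$ per day forever. A makespan of $2$ can be
achieved in every garden~\cite{GKLLMR}, and the gardens with rates
$1-\epsilon$ and $\epsilon$ rule out any smaller constant.

Your instruction is the strategy \reducemax, which cuts a tallest bamboo every
day, with arbitrary tie-breaking. Its makespan is $O(\log n)$ even when an
adversary chooses new rates every day~\cite{DS,BHKSWZ}. Whether it is bounded by
a constant for fixed rates was open until Bil\`o, Gual\`a, Leucci, Proietti, and
Scornavacca~\cite[Theorem~1]{BGLPS} proved a bound of $9$. They split the bamboos
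into levels by powers of two of their rates, derive a recurrence between the
record heights of consecutive levels, and sum it over all levels.
Kuszmaul~\cite{Kus} then obtained $4-h_1$. He defines a truncated volume for each
prefix $b_1,\dots,b_i$, turns it into a potential by distributing it among the
fastest rates, and maintains the resulting $n$ invariants through an induction
with three cases. Experiments had suggested that the true answer is
$2$~\cite{DDN}, but Jasi\'nska and Kuszmaul~\cite{JK} recently found a garden in
which \reducemax reaches $2.076$. They report $4$ as the best upper bound to
date.

\subparagraph*{Our results.}
Section~\ref{sec:bounds} contains two self-contained analyses of \reducemax.
\begin{itemize}
  \item A short proof that the makespan is at most $4-h_1$
  (Theorem~\ref{thm:four}). This gives the theorem of Bil\`o et al., together
  with Kuszmaul's strengthening. The proof follows one bamboo per day and counts
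  the distinct bamboos cut in a window of days. It has no levels, no potential,
  and no family of invariants.
  \item A proof that the makespan is at most $e<2.72$ (Theorem~\ref{thm:e}),
  in which a telescoping sum takes the place of the count. To the best of our
  knowledge, this is the first constant below $4$. A reader who only wants a
  simple proof of the known bounds can stop after Theorem~\ref{thm:four}.
\end{itemize}

Both earlier proofs contribute ideas to ours. Bounding the number of repeated
cuts by the total growth, and comparing a bamboo with a slower one that is cut in
its place, come from~\cite{BGLPS}. The threshold $2$ and the budget of $2h_i$ per
bamboo come from~\cite{Kus}, whose induction also passes from a bamboo to a
slower one that has just been cut. What we add is to follow these comparisons
backwards from one fixed day. This condenses them into a single inequality,
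\eqref{eq:slowest} below, which involves no volumes or thresholds and makes both
the levels and the potential unnecessary.

\subparagraph*{Other related work.}
Bil\`o et al.~\cite{BGLPS} also study the strategy \texttt{Reduce-Fastest} and
data structures for implementing schedules; we do not revisit those results.
A simple deadline-driven strategy has makespan at most $2$~\cite{Kus}, and
Pinwheel Scheduling yields a $4/3$-approximation of the best makespan of a given
garden~\cite{Kaw}. If a cut removes only one unit of height, then always choosing
the tallest bamboo can lead to height $\Omega(\log n)$ even for fixed
rates~\cite{ABFGGP}.

\section{Two bounds on the makespan of \reducemax}
\label{sec:bounds}

Throughout this section we consider an arbitrary run of \reducemax. The height
of a bamboo \emph{on day $t$} is measured after that day's growth and before its
cut. We write $m_t$ for the largest height on day $t$. Thus $m_0=0$, and the cut
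of day $t\ge1$ removes exactly $m_t$ units.

\subsection{The short analysis}

\begin{theorem}\label{thm:four}
The makespan of \reducemax is at most $4-h_1$.
\end{theorem}

\begin{proof}
Fix a day $T\ge1$. For $1\le t\le T$, let $i(t)$ be the largest index of a bamboo
cut during the days $[t,T]$, and let $g_t=h_{i(t)}$. In other words, $b_{i(t)}$
is the slowest of these bamboos and $g_t$ is its rate. We claim that
\begin{equation}\label{eq:slowest}
  m_T\;\le\; m_s+\sum_{t=s+1}^{T} g_t \qquad\text{for every } 0\le s\le T .
\end{equation}

Granting this, let $s$ be the last day in $[0,T]$ with $m_s\le2$. For
$1\le k\le T-s$, look at the window $[T-k+1,T]$ of $k$ days, and call a cut in it
\emph{repeated} if the same bamboo was cut earlier in the window. A repeated cut
removes more than $2$ units, all grown within the window, while the whole garden
grows by only $k$ units there. So fewer than $k/2$ of the $k$ cuts are repeated,
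and more than $k/2$ distinct bamboos are cut. Hence
$i(T-k+1)\ge\lfloor k/2\rfloor+1$, and \eqref{eq:slowest} gives
\[
  m_T\;\le\;2+\sum_{k=1}^{T-s}h_{\lfloor k/2\rfloor+1}
     \;\le\;2+h_1+2(h_2+\dots+h_n)\;=\;4-h_1 .
\]

To prove \eqref{eq:slowest}, let $x_t$ be the height of $b_{i(t)}$ on day $t$,
and let $x_0=0$. For $2\le t\le T$, bamboo $b_{i(t)}$ has height at least
$x_t-g_t$ on day $t-1$. So does $b_{i(t-1)}$, because it is either the same
bamboo or the one cut on day $t-1$, which is a tallest one. Thus
$x_t-x_{t-1}\le g_t$, and this also holds for $t=1$, since $x_1=g_1$. Summing
over $s<t\le T$, and using $x_T=m_T$ and $x_s\le m_s$, we obtain
\eqref{eq:slowest}.
\end{proof}

\subsection{The sharper analysis}

The count above uses only that the cuts after day $s$ are higher than $2$.
However, \eqref{eq:slowest} gives a lower bound on every cut up to day $T$, and a
bamboo that is cut at a greater height must have waited longer. We now take
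advantage of this.

\begin{theorem}\label{thm:e}
The makespan of \reducemax is at most $e$.
\end{theorem}

\begin{proof}
Fix a day $T$ with $m_T>1$ and define $g_1,\dots,g_T$ as before. For
$0\le t\le T$, set
\[
  z_t=\max\Big\{1,\; m_T-\sum_{u=t+1}^{T}g_u\Big\}.
\]
Then $z_T=m_T$. By \eqref{eq:slowest} we have $z_t\le\max\{1,m_t\}$, and in
particular $z_0=1$. The increments $d_t=z_t-z_{t-1}$ vanish as long as $z_t=1$;
the next one lies in $(0,g_t]$; and each later one equals $g_t$. Since
$g_1\le\dots\le g_T$ by definition, it follows that
\[
  0\le d_1\le\dots\le d_T \qquad\text{and}\qquad d_t\le g_t \text{ for all } t.
\]
For each day $t\in[1,T]$, charge $d_t/z_{t-1}$ to the bamboo cut on that day. We
claim that $b_i$ is charged at most $h_i$ in total. The theorem follows, because
\[
  m_T=\frac{z_T}{z_0}=\prod_{t=1}^{T}\Big(1+\frac{d_t}{z_{t-1}}\Big)
  \le\exp\Big(\sum_{t=1}^{T}\frac{d_t}{z_{t-1}}\Big)
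  \le\exp\Big(\sum_{i=1}^{n}h_i\Big)=e .
\]

To prove the claim, we first show that any two consecutive cuts of $b_i$, on days
$s<t\le T$, satisfy
\begin{equation}\label{eq:telescope}
  \frac{d_s}{z_{s-1}}\;\le\;\frac{h_i}{z_{s-1}}-\frac{h_i}{z_{t-1}} .
\end{equation}
If $d_s=0$, this holds because $z$ is nondecreasing. Otherwise $z_t\ge z_s>1$,
and so $z_{t-1}\le z_t\le m_t=h_i(t-s)$. Therefore
\[
  d_s\,z_{t-1}\;\le\; h_i\,(t-s)\,d_s\;\le\; h_i\,(d_s+\dots+d_{t-1})
  \;=\;h_i\,(z_{t-1}-z_{s-1}),
\]
and dividing by $z_{s-1}z_{t-1}$ yields \eqref{eq:telescope}.

Now let $p$ and $q$ be the first and the last day in $[1,T]$ on which $b_i$ is
cut (if there is no such day, $b_i$ is not charged). By \eqref{eq:telescope}, the
charges to $b_i$ before day $q$ add up to at most $h_i/z_{p-1}-h_i/z_{q-1}$. The
charge on day $q$ is at most $h_i/z_{q-1}$, since $d_q\le g_q\le h_i$. The total
is at most $h_i/z_{p-1}\le h_i$, as claimed.
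\end{proof}

Recall that no schedule has makespan below $1$. Together with the example
of~\cite{JK}, this gives the following.

\begin{corollary}
\reducemax is an $e$-approximation algorithm for the BGT problem, and its
worst-case makespan lies between $2.076$ and $e<2.719$.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{ABFGGP}
M.~Adler, P.~Berenbrink, T.~Friedetzky, L.~A. Goldberg, P.~Goldberg, and
M.~Paterson.
A proportionate fair scheduling rule with good worst-case performance.
In \emph{Proc.\ SPAA}, pages 101--108, 2003.

\bibitem{BGLPS}
D.~Bil\`o, L.~Gual\`a, S.~Leucci, G.~Proietti, and G.~Scornavacca.
Cutting bamboo down to size.
In \emph{Proc.\ 10th International Conference on Fun with Algorithms},
LIPIcs 157, article~5, 2020. arXiv:2005.00168.

\bibitem{BHKSWZ}
M.~H.~L. Bodlaender, C.~A.~J. Hurkens, V.~J.~J. Kusters, F.~Staals,
G.~J. Woeginger, and H.~Zantema.
Cinderella versus the wicked stepmother.
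In \emph{Proc.\ IFIP TCS}, pages 57--71, 2012.

\bibitem{DDN}
M.~D'Emidio, G.~Di~Stefano, and A.~Navarra.
Bamboo garden trimming problem: Priority schedulings.
\emph{Algorithms}, 12(4):74, 2019.

\bibitem{DS}
P.~Dietz and D.~Sleator.
Two algorithms for maintaining order in a list.
In \emph{Proc.\ STOC}, pages 365--372, 1987.

\bibitem{GKLLMR}
L.~G\k{a}sieniec, R.~Klasing, C.~Levcopoulos, A.~Lingas, J.~Min, and T.~Radzik.
Bamboo garden trimming problem (perpetual maintenance of machines with different
attendance urgency factors).
In \emph{Proc.\ SOFSEM}, pages 229--240, 2017.

\bibitem{JK}
K.~Jasi\'nska and J.~Kuszmaul.
Greedy is not optimal for bamboo garden trimming.
arXiv:2612.39661, 2026. Preliminary version, with G.~Lee, in arXiv:2602.18610v1.

\bibitem{Kaw}
A.~Kawamura.
Proof of the density threshold conjecture for pinwheel scheduling.
In \emph{Proc.\ STOC}, pages 1816--1819, 2024. arXiv:2606.27104.

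\bibitem{Kus}
J.~Kuszmaul.
Bamboo trimming revisited: Simple algorithms can do well too.
In \emph{Proc.\ SPAA}, pages 411--417, 2022. arXiv:2201.07350.

\end{thebibliography}

\end{document}
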